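\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KO}{\mathcal K_{\mathcal O}}
\newcommand{\CK}{\mathcal{CK}_{\times}}
\newcommand{\QK}{Q\mathcal K_{\times}^{\{g_4,u\}}}

\begin{document}

\title{Knot Graphs and Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Jabuka, Liu and Moore that Gromov hyperbolicity fails for the Gordian graph, for all $H(n)$-Gordian graphs, and for the concordance Gordian graph. The amounts by which one move can change a pair of additive knot invariants span a convex polygon, and any side of this polygon yields arbitrarily thick geodesic triangles. The only computations are the Fox colorings of two knots and the signatures of two knots. The proof applies to the Gordian graph of every local unknotting move.
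\end{abstract}

\maketitle

\section{Introduction}

An unknotting operation organizes the set of knots into a connected graph, in which an edge records one application of the operation. The crossing change gives the Gordian graph, and the $H(n)$-moves of Hoste, Nakanishi and Taniyama \cite{HNT} give the $H(n)$-Gordian graphs. Using crossing changes on concordance classes gives the concordance Gordian graph. The purpose of this article is to give a simple proof of the following result.

\begin{theorem}[Jabuka, Liu, Moore {\cite[Theorem 1.1]{JLM}}]\label{main}
Gromov hyperbolicity fails for the Gordian graph, for every $H(n)$-Gordian graph with $n\ge 2$, and for the concordance Gordian graph.
\end{theorem}

Explicitly, for each $\delta\ge0$ these graphs contain a geodesic triangle one of whose sides leaves the closed $\delta$-neighborhood of the other two. As in \cite{JLM}, our triangles run around a square grid of connected sums. The difficulty with such a triangle is to make its sides geodesic, which calls for knots on which a lower bound for the distance is sharp. We obtain these knots from an extremal choice, and never have to identify them. Take two independent, additive, integer-valued invariants that change by a bounded amount under a move. Their possible changes form a finite subset of $\Z^2$. A side of its convex hull supplies both a lower bound for the distance and two moves for which that bound is sharp.

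For the Gordian graph, Theorem \ref{main} also follows from the quasi-isometric embeddings of $\Z^d$ that Gambaudo and Ghys \cite[Theorem C]{GG} built using signatures of torus knots, as Ichihara and Jong \cite{IJ} pointed out. Cochran and Harvey \cite{CH} found similar quasi-flats in the concordance group with the slice genus metric. Passing from a quasi-flat to a thick triangle requires the stability of quasi-geodesics or a substitute for it. The proof in \cite{JLM} constructs the triangles directly. For the $H(n)$-moves it uses explicit unknotting sequences and the homology of $2$-, $5$- and $9$-fold branched covers, computed in part by Orlik's algorithm for Brieskorn manifolds. For concordance it uses the invariants $\tau$ and $s$, and the theorem of Hedden and Ording that they are independent.

The proof below needs no quasi-isometries, explicit $H(n)$-moves, sharp estimates, branched covers or knot homologies. We take the shape of the triangles from \cite{JLM}, and the use of several signatures from \cite{GG}. The convex hull is borrowed from the study of word metrics on $\Z^d$, where positive words in the generators on one face of the hull are known to be geodesic; see \cite[Proposition 3]{War} and \cite{DLM}. Our contribution is to apply this to the changes of knot invariants and to lift the resulting geodesics by connected sum.

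We prove a more general statement, Theorem \ref{general}, which contains the extended form of Theorem \ref{main} given in \cite[Theorem 5.1]{JLM} and allows any local unknotting move. In particular it covers the $\Delta$-move \cite{MN}, for which the question of hyperbolicity was raised in \cite[Section 5]{IJ}.

\subsection{Organization}
Section \ref{background} fixes definitions and recalls the two classical invariants we use. Section \ref{triangles} constructs the triangles. Section \ref{proofs} states Theorem \ref{main} in its general form and proves it.

\section{Background Material}\label{background}

Sections \ref{graphs} and \ref{knotgraphs} describe the spaces in question. Sections \ref{colorings} and \ref{signatures} each provide a pair of independent additive invariants.

\subsection{Graphs and Hyperbolicity}\label{graphs}
We give a connected graph the path metric $d$ in which edges have length $1$. If a real function $f$ on the vertices changes by at most $M$ along every edge, then
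\begin{equation}\label{lip}
|f(v)-f(w)|\le M\,d(v,w)\qquad\text{for all vertices } v,w.
\end{equation}
A triangle with geodesic sides is {\em $\delta$-thin} if every point on a side is within $\delta$ of one of the other two sides. The graph is {\em Gromov hyperbolic} if a single $\delta$ works for all such triangles.

\subsection{Knot Graphs}\label{knotgraphs}
A {\em local move} $\mathcal O$ is a pair of tangle diagrams in a disk with the same nonempty set of endpoints. Two knot diagrams on $S^2$ are {\em related by $\mathcal O$} if they agree outside a disk and show these two tangles inside it, in either order. We call $\mathcal O$ a {\em local unknotting move} if every knot can be turned into the unknot by such replacements and isotopies.

The crossing change, denoted $\times$, is one example. Another is the $H(n)$-move for $n\ge2$, by \cite{HNT}. Its two tangles have no crossings, and join $2n$ cyclically ordered endpoints in the patterns $(1,2),\dots,(2n-1,2n)$ and $(2,3),\dots,(2n,1)$.

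\begin{definition}[\cite{JLM}]
Let $\mathcal O$ be a local unknotting move.
\begin{itemize}
\item[(i)] The vertices of $\KO$ are the unoriented knots. Two are adjacent if they have diagrams related by $\mathcal O$.
\item[(ii)] The vertices of $\CK$ are the concordance classes of oriented knots. Two are adjacent if they have representatives related by a crossing change.
\item[(iii)] The graph $\QK$ is obtained from $\mathcal K_\times$ by identifying knots that have the same smooth four-genus $g_4$ and the same unknotting number $u$.
\end{itemize}
\end{definition}

All of these graphs are connected. Those in Theorem \ref{main} are $\mathcal K_\times$, $\mathcal K_{H(n)}$ and $\CK$.

\subsection{Fox Colorings}\label{colorings}
Let $p$ be an odd prime. A {\em $p$-coloring} of a diagram labels its arcs by elements of $\Z/p$ so that, at each crossing, the two under-labels add up to twice the over-label. The $p$-colorings of a diagram of $K$ form a vector space, whose dimension we write as $c_p(K)+1$. The integer $c_p(K)$ is an invariant of unoriented knots and is additive under connected sum \cite[Lemma 2.2(a),(e)]{Prz}.

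The next lemma is a crude form of familiar estimates; compare \cite[Theorem 4]{HNT} and the proof of \cite[Lemma 1.5]{Prz}.

\begin{lemma}\label{bounded}
If each tangle of a local move has at most $m$ arcs, then the move changes $c_p$ by at most $m$.
\end{lemma}

\begin{proof}
For each of the two diagrams, the colorings that vanish inside the disk form a subspace of codimension at most $m$. The two subspaces have the same dimension, since both consist of the colorings of the outside tangle that vanish at its endpoints.
\end{proof}

\begin{example}\label{torus}
In the standard diagram of the torus knot $T(2,q)$, the coloring equations are $x_{i-1}+x_{i+1}=2x_i$ with $i\in\Z/q$. Their solutions are the progressions $x_i=x_0+ir$ with $qr=0$ in $\Z/p$. Hence $(c_3,c_5)$ equals $(1,0)$ on $T(2,3)$ and $(0,1)$ on $T(2,5)$.
\end{example}

\subsection{Signatures}\label{signatures}
Let $\omega\ne1$ be a root of unity of prime power order, and let $V$ be a Seifert matrix of $K$. The Levine--Tristram signature $\sigma_\omega(K)$ is the signature of the Hermitian matrix $(1-\omega)V+(1-\bar\omega)V^T$. It is a concordance invariant, is additive under connected sum, does not depend on the orientation of $K$, and changes by at most $2$ under a crossing change. See \cite{Lev,Tri}, or \cite[Section 2]{Con} for all four properties. We use $\omega=-1$ and $\omega=\zeta:=e^{2\pi i/8}$.

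\begin{example}\label{twist}
With suitable chirality, the knots $3_1$ and $5_2$ have the Seifert matrices $\left(\begin{smallmatrix}1&1\\0&k\end{smallmatrix}\right)$ with $k=1$ and $k=2$ respectively. Put $t=|1-\omega|^2=2-\omega-\bar\omega$. The Hermitian matrix is
\[
\begin{pmatrix} t&1-\omega\\ 1-\bar\omega&kt\end{pmatrix},
\]
with determinant $t(kt-1)$. Its signature is therefore $2$ if $kt>1$, and $0$ if $kt<1$. We have $t=4$ for $\omega=-1$, and $t=2-\sqrt2\in(\frac12,1)$ for $\omega=\zeta$. Hence $(\sigma_{-1},\sigma_\zeta)$ equals $(2,0)$ on $3_1$ and $(2,2)$ on $5_2$.
\end{example}

\section{Geodesic Triangles from Convex Polygons}\label{triangles}

We first observe that the boundary of a suitable grid is a thick geodesic triangle, and then show that a pair of additive invariants produces such grids of every size. Both steps are illustrated in Figure \ref{figure}.

\begin{figure}[ht]
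\centering
\begin{tikzpicture}
\begin{scope}[scale=0.6]
\draw[gray!50] (0,0) grid (4,4);
\draw[very thick] (0,0) rectangle (4,4);
\fill (0,0) circle (4pt) node[below left] {$v_{0,0}$};
\fill (0,4) circle (4pt) node[above left] {$v_{0,N}$};
\fill (4,4) circle (4pt) node[above right] {$v_{N,N}$};
\draw[fill=white] (4,0) circle (4pt);
\node[below right] at (4,0) {$v_{N,0}$};
\node[left] at (0,2) {$\ell_1$};
\node[above] at (2,4) {$\ell_2$};
\node[below] at (2,0) {$\ell_3$};
\node[right] at (4,2) {$\ell_3$};
\end{scope}
\begin{scope}[xshift=7cm,yshift=1.2cm]
\draw[fill=gray!15] (1,0)--(0,1)--(-1.2,0.8)--(-1,0)--(0,-1)--(1.2,-0.8)--cycle;
\draw[dashed] (-0.6,1.6)--(1.9,-0.9);
\draw[dashed] (0.6,-1.6)--(-1.9,0.9);
\draw[very thick] (1,0)--(0,1);
\fill (1,0) circle (2pt) node[above right] {$a$};
\fill (0,1) circle (2pt) node[above right] {$b$};
\fill (0,0) circle (1pt) node[below] {$0$};
\end{scope}
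\end{tikzpicture}
\caption{Left: the triangle of Lemma \ref{grid}. Right: the polygon of Proposition \ref{polygon}, inside the strip determined by one of its sides.}
\label{figure}
\end{figure}

\begin{lemma}\label{grid}
Let $f_1,f_2$ be real functions on the vertices of a connected graph. Suppose that along every edge each of them changes by at most $M$, and their sum changes by at most $1$. Let $N\ge1$, and let $v_{i,j}$, $0\le i,j\le N$, be vertices such that raising either index by one gives an adjacent vertex, and
\[
f_1(v_{i,j})=f_1(v_{0,0})+i,\qquad f_2(v_{i,j})=f_2(v_{0,0})+j.
\]
Then the graph contains a geodesic triangle that is not $\delta$-thin for any $\delta<N/M$.
\end{lemma}

\begin{proof}
A path that raises one index at each step increases $f_1+f_2$ by $1$ per edge, so it is a geodesic by \eqref{lip}. The three such paths
\[
\ell_1: v_{0,0}\to v_{0,N},\qquad \ell_2: v_{0,N}\to v_{N,N},\qquad \ell_3: v_{0,0}\to v_{N,0}\to v_{N,N}
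\]
thus form a geodesic triangle. The vertex $v_{N,0}$ of $\ell_3$ differs by $N$ in $f_1$ from every vertex of $\ell_1$, and by $N$ in $f_2$ from every vertex of $\ell_2$. Its distance to $\ell_1\cup\ell_2$ is attained at a vertex, and so is at least $N/M$ by \eqref{lip}.
\end{proof}

\begin{proposition}\label{polygon}
Let $G$ be $\KO$ or $\CK$. Let $F$ be a $\Z^2$-valued invariant of unoriented knots, which is also a concordance invariant if $G=\CK$. Suppose that
\begin{itemize}
\item[(a)] $F$ is additive under connected sum,
\item[(b)] the change of $F$ along the edges of $G$ is bounded, and
\item[(c)] the values of $F$ span $\R^2$.
\end{itemize}
Then for every $\delta\ge0$, some geodesic triangle in $G$ is not $\delta$-thin.
\end{proposition}

\begin{proof}
Consider the set
\[
S=\{F(w)-F(v)\mid v,w\text{ are adjacent in }G\}\subset\Z^2.
\]
It is symmetric about the origin, and finite by (b). Since $G$ is connected and $F$ vanishes on the unknot, every value of $F$ is a sum of elements of $S$, so $S$ spans $\R^2$ by (c). The convex hull of $S$ is therefore a polygon with the origin in its interior.

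Let $a,b\in S$ be the endpoints of one of its sides. The line through them misses the origin, so they form a basis of $\R^2$, and we may write $F=f_1a+f_2b$. By convexity and symmetry, the polygon lies in the strip $\{xa+yb : |x+y|\le1\}$. Thus $f_1+f_2$ changes by at most $1$ along every edge. Since $S$ is finite, some constant $M$ bounds the changes of $f_1$ and $f_2$.

By the definition of $S$, there are diagrams $A,A'$ related by one move, and diagrams $B,B'$ related by one move, with
\[
F(A')-F(A)=a,\qquad F(B')-F(B)=b.
\]
Cut $A$ and $A'$ open at the same point outside the disk of the move, and do likewise for $B$ and $B'$. Fix an integer $N>M\delta$. For $0\le i,j\le N$, string the cut diagrams together to form the knot
\[
K_{i,j}=(\#^{i}A')\,\#\,(\#^{N-i}A)\,\#\,(\#^{j}B')\,\#\,(\#^{N-j}B),
\]
oriented along the string if $G=\CK$. Raising $i$ or $j$ by one performs a single move in one summand, and (a) gives
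\[
F(K_{i,j})=F(K_{0,0})+ia+jb.
\]
Lemma \ref{grid} now applies to the vertices represented by the knots $K_{i,j}$.
\end{proof}

\section{Hyperbolicity in Knot Graphs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}
Theorem \ref{main} consists of Part (i) of the next theorem, for $\mathcal O=\times$ and $\mathcal O=H(n)$, together with Part (ii). Part (iii) is the one further case listed in \cite[Theorem 5.1]{JLM}.

\begin{theorem}\label{general}
Each of the following graphs contains, for every $\delta\ge0$, a geodesic triangle that is not $\delta$-thin:
\begin{itemize}
\item[(i)] $\KO$, for every local unknotting move $\mathcal O$;
\item[(ii)] $\CK$;
\item[(iii)] $\QK$.
\end{itemize}
In particular, none of them is Gromov hyperbolic.
\end{theorem}

\begin{proof}
(i) Apply Proposition \ref{polygon} to the additive invariant $F=(c_3,c_5)$. Condition (b) holds by Lemma \ref{bounded}, and (c) by Example \ref{torus}.

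\smallskip
(ii) Apply Proposition \ref{polygon} to $F=(\sigma_{-1},\sigma_\zeta)$. Condition (c) holds by Example \ref{twist}, and the other hypotheses are the properties listed in Section \ref{signatures}.

\smallskip
(iii) Here we apply Lemma \ref{grid} directly to the knots $K_{i,j}=(\#^i6_1)\#(\#^j3_1)$, which are those used in \cite[Section 4.2]{JLM}. Recall the classical bounds $c_3\le u$ \cite[Corollary 1.6]{Prz} and $|\sigma_{-1}|\le2g_4$ \cite{Mur}. Both $6_1$ and $3_1$ have $u=c_3=1$, so raising an index by one is a crossing change, and $u(K_{i,j})=i+j$. Since $6_1$ is slice, while $3_1$ has genus $1$ and $|\sigma_{-1}|=2$, we also have $g_4(K_{i,j})=j$. A crossing change alters each of $u$ and $g_4$ by at most $1$. Lemma \ref{grid} therefore applies with $f_1=u-g_4$, $f_2=g_4$, $M=2$ and any integer $N>2\delta$.
\end{proof}

\end{document}
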